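# Stability of the dark soliton in a trapped quantum droplet for all parameter values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the single dark soliton of the harmonically trapped one-dimensional extended Gross-Pitaevskii equation is spectrally stable for every trap frequency, every strength of the Lee-Huang-Yang term and every particle number. This covers both sides of the turning point of the solution branch, where stability had been known only numerically or near the linear limit. The proof removes the dipole mode by a hydrodynamic factorization and then separates the anomalous mode from all modes with which it could collide. We also derive the weak-trap limit of the soliton frequency in closed form. It lies below $\Omega/\sqrt2$, whereas the existing estimate for this model lies above that value.

## I. Introduction

In attractive Bose mixtures, the Lee-Huang-Yang (LHY) correction can balance the mean-field interaction and bind quantum droplets [1,2]. In one dimension these are described by an extended Gross-Pitaevskii equation (eGPE) with a repulsive cubic and an attractive quadratic nonlinearity.

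Katsimiga *et al.* [3] followed the dark solitons of this model in a harmonic trap from the linear limit, through a turning point in the chemical potential, to the Thomas-Fermi regime. Their computations indicated that the single soliton is always stable, while multisoliton states have windows of oscillatory instability. Zezyulin [4] established stability of the single-node state near the linear limit by perturbation theory and observed it numerically at larger amplitudes. Holmer, Zhang and Kevrekidis [5] approximated the large-density profile but did not treat its spectrum. To our knowledge, no proof of stability along the whole branch has been given.

The obstacle is that the soliton is an excited state. It carries an anomalous (negative-energy) mode, and collisions of such modes with other modes are what destabilize the multisoliton states. Moreover, the anomalous frequency is observed to cross the trap frequency along the branch [3].

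A second question is the value of this frequency. For the cubic equation it tends to $\Omega/\sqrt2$ in a weak trap [6,7]. Reference [3] estimated the LHY correction by retaining the energy of the cubic soliton and modifying the sound speed. Kamchatnov and Salerno [8] had derived a quasiparticle formula for general nonlinearities by a formal adiabatic argument, and Edmonds [9] studied the effective mass of untrapped solitons of the eGPE.

Here we answer both questions analytically. We adapt to the trap the Darboux factorization known for nodeless, untrapped solitary waves [10,11], and combine it with the classical method of positive supersolutions. The factorization is singular at the node. The main new steps are the treatment of this singularity and a pointwise inequality for the stationary profile.

Section II introduces the model and states the results. Section III analyzes the profile, Sec. IV proves stability, and Sec. V treats the weak trap. Section VI concludes, and the Appendix contains the estimates used in Sec. V.

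## II. The model and its hydrodynamic variables

In the units of Ref. [3], the eGPE reads
$$i\psi_t=-\tfrac12\psi_{xx}+V\psi+|\psi|^2\psi-\delta|\psi|\psi,\qquad V=\tfrac12\Omega^2x^2,\qquad \delta,\Omega>0.$$
A *dark soliton* is a solution $e^{-i\mu t}u(x)$ with $u$ odd, decaying, and positive for $x>0$. Thus
$$-\tfrac12u''+(V+f)u=\mu u,\qquad f=u^2-\delta|u|. \tag{1}$$
One exists for each particle number, as a minimizer of the energy among odd functions. Our results apply to every such solution.

The Bogoliubov-de Gennes frequencies $\omega$ are defined by
$$L_+a=\omega b,\qquad L_-b=\omega a, \tag{2}$$
where
$$L_-=-\tfrac12\partial_x^2+V-\mu+f,\qquad L_+=L_-+2W,\qquad W=u^2-\tfrac12\delta|u|.$$
The problem splits into even and odd sectors. The even sector contains the dipole mode, with $\omega=\Omega$, because
$$L_+u'=-\Omega^2xu,\qquad L_-(xu)=-u'. \tag{3}$$

On $x>0$, where $u$ is smooth up to the origin, we use
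$$\rho=u^2,\quad v=u'/u,\quad z=-v',\quad n=\int_x^\infty\!\rho\,dy,\quad T=\Omega^2\!\int_x^\infty\! y\rho\,dy,$$
$$P=\tfrac12u^4-\tfrac13\delta u^3,\quad \Pi=\rho W-P=\tfrac16u^3(3u-\delta),\quad \tau=T/\rho,\quad p=P/\rho .$$
The pressure $P$ changes sign at the equilibrium droplet amplitude $2\delta/3$. Equation (1) gives $(\rho z/2)'=-\rho(V+f)'$, while $P'=\rho f'$ and $f'=2Wv$. Hence
$$T=P+\tfrac12\rho z,\qquad v''=(2z+4W)v+2\Omega^2x. \tag{4}$$

We show below that $z>0$, so $u$ has a single maximum on $x>0$, at a point $x_m$. Subscripts $m$ and $0$ on these profile quantities denote values at $x_m$ and $0$. We put $k^2=z_m$ and $\alpha=u'(0)$, so that $u=\alpha x+O(x^3)$. The indicator of $(0,x_m)$ is $\chi$. Integrals without limits run over $(0,\infty)$.

**Theorem 1.** *For all $\delta,\Omega>0$ and every dark soliton, all frequencies of Eq. (2) are real. Exactly one pair $\pm\omega_A\neq0$ has negative energy. It is even, and $\omega_A>0$ lies strictly below all other positive even frequencies, except possibly the dipole frequency. If $u_m\ge2\delta/3$ or $k^4<2\Omega^2$, then $\omega_A<\Omega$. Otherwise $\omega_A^2\le\Omega^2/2+k^4/4$.*

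**Theorem 2.** *Fix $\delta$ and consider dark solitons with $\Omega\to0$ and $u_m\to q>2\delta/3$. Then $\mu\to q^2-\delta q$, and*
$$\frac{\omega_A^2}{\Omega^2}\to r=\left[1+\frac{qJ}{\beta\,(J+2\delta\Lambda/3)}\right]^{-1}, \tag{5}$$
*where $\beta=q-2\delta/3$, $c=\sqrt{q^2-\delta q/2}$, $J=2c-\sqrt{\beta q}$ and*
$$\Lambda=\ln\frac{q+\beta+2c}{\beta+\sqrt{\beta q}} .$$

## III. Analysis of the stationary profile

### A. Log-concavity

Let $S=\rho z/2$. Where $S\le0$, Eq. (4) gives $P>0$, that is, $u>2\delta/3$. This set is therefore compact in $(0,\infty)$. If it is nonempty, $S$ has a minimum in it.

Now $S'=-\rho\Gamma$ with $\Gamma=\Omega^2x+2Wv$. At the minimum we have $\Gamma=0$ and
$$\Gamma'=\Omega^2-2Wz+(4u^2-\delta u)v^2>0.$$
Then $S''<0$, a contradiction. Hence $z>0$ everywhere. It follows that $u$ decays at least exponentially and that $\tau$, $z$ and $v$ grow at most polynomially.

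### B. Factorization and comparison functions

Define
$$M=-\tfrac14\partial_x\rho\,\partial_x+g,\qquad g=\tfrac32\rho z+\rho W=\tfrac12\rho z+2T+\tfrac16\delta u^3>2T .$$
Its quadratic form is $Q[\eta]=\int(\frac14\rho\eta'^2+g\eta^2)$.

To a displacement field $\xi(x)$ we associate $G=-\rho\xi$, $s=-G'/\rho$ and $a=-us/2$. Then
$$M\xi'=-\tfrac14\rho s''+(T+\Pi)s-\Omega^2xG, \tag{6}$$
$$\rho\,(L_+a/u)'=\Omega^2\rho\xi-(M\xi')'. \tag{7}$$
To check Eq. (6), insert $s=\xi'+2v\xi$ and $T+\Pi=\rho(z/2+W)$. The coefficient of $\xi$ vanishes by Eq. (4). Equation (7) follows by differentiating Eq. (6) and using $L_+a/u=\frac14(s''+2vs')-Ws$ and $\Pi'=\rho W'$.

Four choices of $G$ in Eq. (6) give functions $\varphi_j=(-G_j/\rho)'$ on which $M$ acts explicitly:

| $j$ | $G_j$ | $s$ | $\varphi_j$ | $M\varphi_j$ |
|---|---|---|---|---|
| 0 | $1$ | $0$ | $2v/\rho$ | $-\Omega^2x$ |
| 1 | $T$ | $\Omega^2x$ | $\Omega^2x+T\varphi_0$ | $\Omega^2x\Pi$ |
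| 2 | $n-x\rho$ | $2+2xv$ | $2+n\varphi_0$ | $\frac13\delta u^3+4T-\Omega^2xn$ |
| 3 | $u'$ | $E/u$ | $(v^2+z)/u$ | $uY/4$ |

Here $E=z-v^2=2(\mu-V-f)$ and
$$Y=E^2-4fv^2+2\Omega^2-8\Omega^2xv. \tag{8}$$
Note that $M\varphi_2>0$, because $T>\Omega^2xn$.

### C. A pointwise bound on $Y$

Differentiating Eq. (8), with $E'=-2\Omega^2x-4Wv$, gives
$$Y'=4\Omega^2\,[x(v^2+z)-2v]-4\delta uvz,\qquad Y_m=k^4+2\Omega^2. \tag{9}$$
The cubic nonlinearity has dropped out. Thus $Y$ increases for $x\ge x_m$. Also, $Y\to+\infty$ as $x\to0$. We claim that
$$\inf_{x>0}Y>k^4-2\Omega^2\qquad\text{if } u_m<2\delta/3 . \tag{10}$$

Put $w=xv-1$. For $x<x_m$, integration of Eq. (9) yields
$$\tfrac14(Y-k^4+2\Omega^2)=\delta\!\int_x^{x_m}\!uvz\,dy-\Omega^2w(x)-\Omega^2\!\int_x^{x_m}\!vw\,dy .$$
Since $p<0$, we have $z=2\tau+2|p|$. The claim therefore follows if, at each point of $(0,x_m)$,
$$\Omega^2w<2\delta u\tau\qquad\text{and}\qquad \Omega^2w<2\delta\!\int_u^{u_m}|p|\,d\tilde u. \tag{11}$$
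Only points with $w>0$ need to be considered. Fix one such point $x$.

*Bound on $w$.* Define
$$\Phi(u)=4\int_u^{u_m}\frac{|p|}{\tilde u}\,d\tilde u,\qquad \kappa^2=\Phi(0)=u_m(4\delta/3-u_m).$$
The function $\Phi$ is convex, so $\Phi\le\kappa^2(1-u/u_m)$. From $d(v^2)/du=-2z/u$ we obtain, on either side of $x_m$,
$$v^2=\Phi(u)+4\int_u^{u_m}T\,\frac{d\tilde u}{\tilde u^3}. \tag{12}$$
As $T$ decreases with position, this gives $\Phi\le v^2\le\Phi+2\tau-2\tau_m$ at $x$. For $y<x$ it also gives
$$u'(y)^2\ge2T(x)+\rho(y)\,[v(x)^2-2\tau(x)]\ge\min\{2T(x),u'(x)^2\}.$$
Integrating over $y$, we find $x\min\{\sqrt{2\tau},v\}\le1$. Since $w>0$, it follows that $v>\sqrt{2\tau}$ and
$$0<w\le x(v-\sqrt{2\tau})\le x\,\frac{v^2-2\tau}{v}\le x\,\frac{\Phi-2\tau_m}{\sqrt\Phi}. \tag{13}$$
In particular, $2\tau_m<\kappa^2$.

*Bound on the trap force.* Beyond $x_m$, set $\gamma=u/u_m$. There Eq. (12) gives
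$$v^2\le\kappa^2(1-\gamma)+2\tau_m(\gamma^{-2}-1)\le\kappa^2(1-\gamma^3)/\gamma^2 .$$
Consequently
$$\frac{n_m}{\rho_m}=\int_0^1\frac{\gamma\,d\gamma}{|v|}\ge\frac1\kappa\int_0^1\frac{\gamma^2d\gamma}{\sqrt{1-\gamma^3}}=\frac{2}{3\kappa}.$$
With $T_m>\Omega^2x_mn_m$, this shows $\Omega^2x<\frac32\kappa\tau_m$. Inserting this into Eq. (13), and using $\tau_m(\Phi-2\tau_m)\le\min\{\tau_m\Phi,\Phi^2/8\}$ and $\Phi\le\kappa^2$, we get
$$\Omega^2w<\tfrac32\kappa^2\min\{\tau_m,\Phi/8\}. \tag{14}$$

*Completion.* The first inequality in Eq. (11) follows from $\kappa^2\le4\delta u_m/3$ and $u_m\tau_m\le u\tau$.

For the second, observe that $4\Phi^{-1}\int_u^{u_m}|p|\,d\tilde u$ is a weighted mean of $\tilde u$ over $(u,u_m)$. It is therefore smallest at $u=0$, so that
$$\int_u^{u_m}|p|\,d\tilde u\ge\frac{u_m^2(\delta-u_m)}{6\kappa^2}\,\Phi .$$
By Eq. (14), it remains to verify $\delta(\delta-u_m)\ge\frac9{16}(4\delta/3-u_m)^2$. This is equivalent to $u_m\le8\delta/9$, which holds. Equation (10) is proved.

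## IV. Excitation spectrum of the single dark soliton

### A. Reduction to a quadratic inequality

Let $\Sigma=\{a\in H^1(\mathbb R):xa\in L^2\}$. With scalar products on $\mathbb R$, define
$$H[a]=\langle a,L_+a\rangle,\qquad K[a]=\langle a,L_-^{-1}a\rangle,\qquad \mathcal P_\nu=H-\lambda K,\qquad\lambda=\Omega^2+\nu .$$
We write $H(\cdot,\cdot)$ and $K(\cdot,\cdot)$ for the bilinear forms. Since $u$ has one node, Sturm's theorem shows that $L_-$ is positive on odd functions orthogonal to $u$. On even functions it is invertible, with exactly one negative eigenvalue. A mode with $\omega\ne0$ satisfies $H(a,\cdot)=\omega^2K(a,\cdot)$, and for real $\omega$ its energy has the sign of $K[a]$.

For $a$ of definite parity, set $G=-2\int_x^\infty ua$, $\xi=-G/\rho$ and $\eta=\xi'$. Call $a$ *regular* if $G(0)=0$. The dipole mode $u'$ is regular, with $\xi=-1$.

After subtraction of a multiple of $u'$, a regular function vanishes at the origin. It can then be approximated in $\Sigma$ by regular functions with $\xi\in C_c^\infty(0,\infty)$. It therefore suffices to prove form inequalities for $\eta\in C_c^\infty(0,\infty)$. In that case $L_-^{-1}a=u\int_0^x\xi$ on $x>0$ (modulo $u$ in the odd sector), and Eq. (7) gives
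$$K[a]=\int\rho\xi^2,\qquad H[a]=\Omega^2\!\int\rho\xi^2+Q[\eta]. \tag{15}$$

Odd modes with $\omega\neq0$ are orthogonal to $u$, hence regular. They satisfy $H\ge\Omega^2K>0$, so their frequencies are real and their energies positive.

In the even sector, let $\mathcal E=\{a\in\Sigma\text{ even}:\langle a,xu\rangle=0\}$. By Eq. (3), this is the orthogonal complement of $u'$ for both $H$ and $K$. We shall prove that
$$\mathcal P_\nu\text{ is positive definite on }\mathcal E\text{ for some }\nu\ge0. \tag{16}$$

This settles the even sector, as follows. The form $\mathcal P_\nu$ is the squared norm of $\Sigma$ up to equivalence and a compact perturbation, so by Eq. (16) it is a scalar product on $\mathcal E$ with an equivalent norm. Relative to it, $K$ is compact and nondegenerate. It has exactly one negative direction, because $K[u']=n_0>0$.

By the spectral theorem, all $\omega^2$ in $\mathcal E$ are real. Exactly one of them, $\omega_A^2$, lies below $\lambda$ and has $K<0$. All others lie above $\lambda$ and have $K>0$. Furthermore, for $\lambda'\le\lambda$,
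$$H-\lambda'K\ge0\text{ on }\mathcal E\iff\lambda'\ge\omega_A^2. \tag{17}$$

To see that $\omega_A^2>0$, take the even function
$$a_s=-\chi u'/\rho_m\qquad(x>0).$$
Equation (3) gives $H[a_s]<0$. Since $H[u']>0$, the projection of $a_s$ onto $\mathcal E$ also has $H<0$. Thus Eq. (17) fails at $\lambda'=0$, and $\omega_A^2>0$.

### B. Separating the node

Every $a\in\mathcal E$ is the projection along $u'$ of an even function $\tilde a$ with $\tilde G(x_m)=0$. By Eq. (3),
$$\mathcal P_\nu[a]=\mathcal P_\nu[\tilde a]+\frac{\nu}{n_0}\Big(\int\tilde G\Big)^2. \tag{18}$$
For $\nu\geq0$ it is thus enough to consider $\tilde a$. The function $a_s$ has $G=\chi(1-\rho/\rho_m)$. Hence $\tilde a=Aa_s+a_1$, where $A=\tilde G(0)$ and $a_1$ is regular. From now on $\xi$ and $\eta$ refer to $a_1$, so $\xi(x_m)=0$.

Define
$$h(x)=\int_0^x\Big(1-\frac{\rho}{\rho_m}\Big)dy,\qquad I=\lim_{\epsilon\to0}\Big[\frac1{\alpha^2\epsilon}-\int_\epsilon^{x_m}\Big(\frac1\rho-\frac1{\rho_m}\Big)dx\Big].$$
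Write $L_-^{-1}a_s=u\theta$. Then $\rho\theta'=-\chi(1-\rho/\rho_m)$. Since $u\theta$ is even and $C^2$, we have $\theta=1/(\alpha^2x)+O(x)$, and so $\theta(x_m)=I$.

On $x>0$, the function $L_+a_s$ equals $\Omega^2xu\chi/\rho_m$ plus a point mass $k^2/(2u_m)$ at $x_m$. Integration by parts now gives
$$H[a_s]=-\Omega^2h_m/\rho_m,\qquad K[a_s]=-I-h_m/\rho_m,$$
$$H(a_s,a_1)=-\tfrac12k^2\eta(x_m)-\Omega^2\!\int_0^{x_m}\!(x-h)\eta,\qquad K(a_s,a_1)=\int_0^{x_m}\!h\eta .$$
Therefore
$$\mathcal P_\nu[\tilde a]=A^2B_\nu-2AZ_\nu[\eta]+Q[\eta]-\nu\!\int\rho\xi^2, \tag{19}$$
where
$$B_\nu=\lambda I+\frac{\nu h_m}{\rho_m},\qquad Z_\nu[\eta]=\tfrac12k^2\eta(x_m)+\int_0^{x_m}(\Omega^2x+\nu h)\eta .$$
For $\nu\ge0$, $Z_\nu$ is a positive measure.

We next remove the singular part of the comparison functions by setting
$$\psi_j=\frac{\varphi_j}{G_j(0)}-\chi\varphi_0,\qquad j=1,2,3.$$
Since $G_j=G_j(0)+O(x^2)$, these are locally Lipschitz on $[0,\infty)$. Accounting for the corner of $\chi\varphi_0$ at $x_m$,
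$$M\psi_j=Z_0+M\varphi_j/G_j(0). \tag{20}$$

Let $\zeta_j=\int_{x_m}^x\psi_j$. Then
$$Z_\nu[\psi_j]=\tfrac12k^2\psi_j(x_m)-\int_0^{x_m}(\lambda-\nu\rho/\rho_m)\,\zeta_j .$$
On $(0,x_m)$,
$$\zeta_3=\frac1\rho-\frac1{\rho_m}-\frac{u'}{\alpha\rho},\qquad \zeta_1=\frac1\rho-\frac1{\rho_m}-\frac{\tau-\tau_m}{T_0}.$$
We insert these, using $\tau=p-v'/2$ and $p'=\Pi\varphi_0$ for the second. The constant $I$ cancels in both cases, leaving
$$B_\nu-Z_\nu[\psi_3]=\frac{2(\nu-\nu_1)}{\alpha u_m},\qquad\nu_1=\frac{k^4-2\Omega^2}{4}, \tag{21}$$
$$B_0-Z_0[\psi_1]=\frac{\Omega^2}{T_0}\int_0^{x_m}x\Pi\varphi_0 . \tag{22}$$
The threshold $4\nu_1$ is exactly the lower bound in Eq. (10).

Finally, let $\mathcal H$ be the closure of $C_c^\infty(0,\infty)$ in the norm $Q^{1/2}$. Because $\rho=O(x^2)$ and $g(0)>0$, a cutoff argument shows that $\mathcal H$ contains all finite-energy functions of at most polynomial growth. Let $\eta_+\in\mathcal H$ solve $M\eta_+=Z_0$. Minimizing Eq. (19) over $\eta$ gives
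$$\mathcal P_0[\tilde a]\ge DA^2,\qquad D=B_0-Z_0[\eta_+]. \tag{23}$$

The maximum principle and $M\varphi_2>0$ give $0<\eta_+\le\psi_2$. In particular, $\eta_+$ is bounded. Also $\eta_+\le\psi$ for any $\psi$ of locally finite energy with $M\psi\ge Z_0$ and $\psi\to+\infty$ at infinity. This follows by testing with $(\eta_+-\psi)_+$, which has bounded support.

### C. The three regimes

In each regime we prove $\mathcal P_\nu[\tilde a]\ge CA^2$ with some $C>0$. For $A=0$, we also bound $\mathcal P_\nu$ below by an integral of $\eta^2$ with a positive weight; for $\nu=0$ the weight is $g$. Both bounds extend by density and Fatou's lemma, and together they give Eq. (16).

**(a) $u_m<2\delta/3$ and $k^4\ge2\Omega^2$.** Here $\nu_1\ge0$. By Eq. (10), we can choose $\nu$ with $\nu_1<\nu<\frac14\inf Y$. Then $\psi=\psi_3$ satisfies $M\psi\ge Z_0$ and tends to infinity, so $\psi\ge\eta_+>0$.

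The Cauchy-Schwarz inequality gives $\xi^2\le\zeta_3\int_{x_m}^x\eta^2/\psi$. Multiply by $\rho$ and exchange the integrations. Using the formula above for $\zeta_3$ on $(0,x_m)$, and $\zeta_3=-u'/(\alpha\rho)$ beyond $x_m$, we get
$$\int\rho\xi^2\le\int\Big(\frac u\alpha-\chi h\Big)\frac{\eta^2}{\psi}.$$
Substituting $\eta=\psi\cdot(\eta/\psi)$ in $Q$ gives $Q[\eta]\ge\int(M\psi)\eta^2/\psi$. With Eq. (20), these two inequalities imply
$$Q[\eta]-\nu\!\int\rho\xi^2\ge Z_\nu[\eta^2/\psi]+\int\frac{u(Y-4\nu)}{4\alpha\psi}\,\eta^2 .$$
Pointwise, $\eta^2/\psi-2A\eta\ge-A^2\psi$. Equations (19) and (21) now yield
$$\mathcal P_\nu[\tilde a]\ge\frac{2(\nu-\nu_1)}{\alpha u_m}A^2+\int\frac{u(Y-4\nu)}{4\alpha\psi}\,\eta^2 .$$
This proves Eq. (16). Letting $\nu\downarrow\nu_1$ gives $\omega_A^2\le\Omega^2+\nu_1=\Omega^2/2+k^4/4$.

**(b) $u_m<2\delta/3$ and $k^4<2\Omega^2$.** Take $\nu=0$, and let $\eta_1\in\mathcal H$ solve $M\eta_1=\chi u$. Then $\eta_1\ge0$. We have $Y>-4|\nu_1|$ on $(0,x_m)$ and $Y>0$ beyond, so comparison gives $\eta_+\le\psi_3+|\nu_1|\eta_1/\alpha$.

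By the symmetry of $M$ and an integration by parts,
$$Z_0[\eta_1]=\int_0^{x_m}u\eta_+\le\int_0^{x_m}u\psi_2=\frac{2}{u_m}\Big(1-\frac{n_m}{n_0}\Big).$$
Equations (21) and (23) then give
$$D\ge\frac{2|\nu_1|\,n_m}{\alpha u_mn_0}>0 .$$

**(c) $u_m\ge2\delta/3$.** Take $\nu=0$ again. The function $\eta_s=\eta_++\chi\varphi_0$ is positive and solves $M\eta_s=0$. Pairing Eq. (20) for $j=1$ with $\eta_+$ and using Eq. (22), we find
$$D=\frac{\Omega^2}{T_0}\int x\Pi\,\eta_s .$$
Recall that $\Pi$ has the sign of $u-\delta/3$. We treat the two sides of $x_m$ separately.

On $(0,x_m)$, the Wronskian $\rho(\eta_s'\varphi_0-\eta_s\varphi_0')$ has derivative $-4\Omega^2x\eta_s<0$. Its value at $x_m$ is $2k^2\eta_s(x_m)>0$, so it is positive throughout. Hence $x\eta_s/\varphi_0$ increases.

Now $x\Pi\eta_s=(x\eta_s/\varphi_0)\,p'$, and $p'$ changes sign once, from negative to positive. The integral over $(0,x_m)$ is therefore at least a positive multiple of $p_m$. Since $u_m\ge2\delta/3$, we have $p_m\ge0$.

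On $(x_m,\infty)$, the function $\rho\eta_s'$ increases, and finite energy forces it to tend to zero. Thus $\eta_s$ decreases. Here $\Pi$ changes sign once, from positive to negative, so it suffices to show $\int_{x_m}^\infty x\Pi>0$. We may discard the part where $u>2\delta/3$, since $\Pi>0$ there.

Let $x(\sigma)\ge x_m$ be the point where $u=\frac23\delta e^{-\sigma}$, for $\sigma\ge0$. By Sec. III A, $x(\sigma)$ is increasing and concave. At this point $\Pi$ is a positive constant times $F(\sigma)=2e^{-4\sigma}-e^{-3\sigma}$. Let $\bar x(\sigma)$ be the affine function that agrees with $x(\sigma)$ at $0$ and $\ln2$. Then
$$\int_0^\infty F\,d(x^2)\ge\int_0^\infty F\,d(\bar x^2)>0 .$$
On $(0,\ln2)$, the first inequality follows by integration by parts, since $F'<0$ and $x\ge\bar x$. Beyond $\ln2$, it follows from $F<0$ and $xx'\le\bar x\bar x'$. The second inequality holds because $\int_0^\infty F\,d\sigma=1/6$ and $\int_0^\infty\sigma F\,d\sigma=1/72$. Hence $D>0$.

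In regimes (b) and (c), Eq. (16) holds with $\nu=0$, so $\omega_A<\Omega$. This completes the proof of Theorem 1.

## V. Oscillation frequency in a weak trap

We now work in the setting of Theorem 2. The Appendix shows that
$$x_m=O\big(\ln\tfrac1\Omega\big),\qquad k^2=O\big(\Omega^2\ln\tfrac1\Omega\big),\qquad n_0\to\infty, \tag{24}$$
and that $T$ is bounded below by a positive constant on $(0,x_m)$. It also shows that $h_m$ and $I$ converge to their values for the untrapped black soliton. That soliton satisfies
$$u'=(q-u)\sqrt R,\qquad R=u^2+2\beta u+\beta q,\qquad R(q)=4c^2.$$
Using $d(\sqrt R/u)/du=-\beta(q+u)/(u^2\sqrt R)$ for the second limit, we obtain
$$h_m\to\frac1{q^2}\int_0^q\frac{(q+u)\,du}{\sqrt R}=\frac{J+2\delta\Lambda/3}{q^2},\qquad \rho_mI\to\frac{J}{\beta q}.$$
Thus $h_m/(h_m+\rho_mI)\to r$, with $r$ as in Eq. (5).

*Lower bound.* Take $\tilde a=a_s$ and $\lambda=\omega_A^2<\Omega^2$ in Eqs. (17)–(19). Then $B_\nu\ge0$, that is, $\omega_A^2\ge\Omega^2h_m/(h_m+\rho_mI)$.

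*Upper bound.* Take $\lambda=r'\Omega^2$ with $r<r'<1$, so that $-\Omega^2<\nu<0$. Since $\int\tilde G=Ah_m-\int\rho\xi$, Eqs. (18) and (19) give
$$\mathcal P_\nu[a]\ge A^2\Big(B_\nu-\frac{2\Omega^2h_m^2}{n_0}\Big)-2AZ_\nu[\eta]+Q[\eta]-\Omega^2\!\int\rho\xi^2 .$$
The Cauchy-Schwarz inequality gives
$$\Omega^2\!\int_{x_m}^\infty\!\rho\xi^2\le\int_{x_m}^\infty\! T\eta^2,\qquad \int_0^{x_m}\!\rho\xi^2\le\rho_mx_m^2\!\int_0^{x_m}\!\eta^2 .$$
As $g>2T$, Eq. (24) implies $\Omega^2\int\rho\xi^2\le Q[\eta]/2$ for small $\Omega$.

Moreover, $g$ is bounded below on $(0,x_m)$, and $\rho$ is bounded below on $(x_m-1,x_m)$. Hence
$$Z_\nu[\eta]^2\le C(k^4+\Omega^4x_m^3)\,Q[\eta]=o(\Omega^2)\,Q[\eta].$$
It follows that $\mathcal P_\nu[a]\ge A^2[B_\nu-o(\Omega^2)]$. Since $r'>r$, the ratio $B_\nu/\Omega^2$ has a positive limit, so this expression is nonnegative for small $\Omega$. Equation (17) gives $\omega_A^2\le r'\Omega^2$, and Theorem 2 follows.

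The limit $r$ agrees with the general quasiparticle formula of Ref. [8] evaluated for this nonlinearity. The argument above justifies that formula here as a statement about the spectrum.

Equation (5) can be compared with the estimate of Ref. [3],
$$\frac{\Omega_{\rm osc}^2}{\Omega^2}=\frac12\left[1+\frac{\delta}{4\sqrt{\delta^2/4+\mu}}\right],$$
which always exceeds $1/2$. Since $J=\int_0^q(u+\beta)R^{-1/2}du>\beta\Lambda$, Eq. (5) gives $r<1/2$ for every $\delta>0$. For small $\delta/\sqrt\mu$,
$$\sqrt{2r}=1-\frac{1-\ln2}{6}\,\frac{\delta}{\sqrt\mu}+O(\delta^2/\mu),$$
whereas the estimate gives the correction $+\delta/(8\sqrt\mu)$. The leading LHY shift in a weak trap therefore has the opposite sign. As $\mu\downarrow-2\delta^2/9$, the limit $r$ vanishes like $\beta\ln(1/\beta)$, while the estimate stays bounded away from zero.

## VI. Conclusions and perspectives

The single dark soliton of the harmonically trapped eGPE is spectrally stable throughout its parameter space. Its anomalous mode can meet the dipole mode, which is exactly decoupled, and odd modes, which are decoupled by parity. It never reaches any other even mode. Above the equilibrium droplet amplitude it lies below the trap frequency, and its weak-trap limit is given by Eq. (5).

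These results concern the linearization of the one-component model. Nonlinear stability remains open. So does stability against perturbations that distinguish the two components of the mixture, which are known to destabilize some untrapped states [12]. The harmonic form of the trap is used essentially, through Eq. (3), and anharmonic traps would require a different argument.

## Appendix: Weak-trap estimates

Constants below do not depend on $\Omega$. On $(0,x_m]$ we have $T\ge T_m>P_m$, and $P_m$ has a positive limit.

Let $x_1<x_m<x_2$ be the points where $u=c_0$, with $c_0=2\delta/3$. On $(0,x_1)$ we have $z\ge2T_m/\rho$. Thus $u'^2\ge2T_m(1-\rho/c_0^2)$ there, and $x_1=O(1)$. On $[x_1,x_2]$, the coefficient $2z+4W$ in Eq. (4) is at least $c_0^2$, and $\int_{x_1}^{x_2}|v|=2\ln(u_m/c_0)$ is bounded.

*Position of the maximum.* Integrating Eq. (4) backwards from $x_m$ gives
$$v\ge\frac{2\Omega^2}{c_0^2}\,[\cosh c_0(x_m-x)-1]\qquad\text{for }\max\{1,x_1\}\le x\le x_m.$$
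The bound on $\int|v|$ then implies $x_m=O(\ln\frac1\Omega)$.

*Curvature at the maximum.* Suppose that $k^2\ge\Omega^2+2\Omega^2(1+c_0x_m)/c_0^2$. On $[x_m,x_2]$ we have $|v|''\ge c_0^2|v|-2\Omega^2x$, which yields
$$|v|\ge(\Omega^2/c_0)\sinh c_0(x-x_m).$$
Then $x_2-x_m=O(\ln\frac1\Omega)$. By log-concavity, $u$ decays beyond $x_2$ at a rate of at least $\ln(u_m/c_0)/(x_2-x_m)$. This gives $T_m=O(\Omega^2\ln^2\frac1\Omega)$, contradicting $T_m>P_m$. Hence $k^2=O(\Omega^2\ln\frac1\Omega)$.

*Particle number.* Log-concavity gives $n/\rho\le n_m/\rho_m$ beyond $x_m$. Thus $T_m\le\Omega^2n_m(x_m+n_m/\rho_m)$, which forces $n_0\to\infty$. This proves Eq. (24).

*Convergence.* It follows that
$$\mu=V_m+f_m+k^2/2\to q^2-\delta q,\qquad \alpha^2=2T_0\to q^4-\tfrac23\delta q^3 .$$
By continuous dependence in Eq. (1), $u$ converges in $C^3$ on compact subsets of $[0,\infty)$ to the black soliton of Sec. V, and $x_m\to\infty$.

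On $[x_1,x_m]$ we have $v''\ge c_0^2v$ and $v(x_m)=0$, so $v\le v(x_1)e^{-c_0(x-x_1)}$. Hence $1-u/u_m\le Ce^{-c_0x}$ on $[0,x_m]$. Dominated convergence now gives the limits of $h_m$ and $I$.
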